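\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title{On the exact order of the risk of the total variation\\
regularized estimator over tree graphs}
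\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp oracle inequality for the total variation regularized
estimator over tree graphs, together with its converse. The two bounds
agree up to a universal constant for every tree, every signal and every
tuning parameter. No condition on the degrees, or on the position or size
of the jumps, is needed. On the path graph we deduce the exact order of the
worst-case risk for each jump pattern. As a side result, we obtain an
explicit oracle inequality with fast rates on every connected graph.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Our goal is to determine, up to universal constants, the mean squared error
of the total variation regularized estimator over a tree graph, for each
individual signal and each value of the tuning parameter.

The starting point is \citet{OG18}. Their Theorem 2.5 is an oracle
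inequality over trees for a prescribed tuning parameter. Its remainder is a
logarithmic factor times the inverse of a weighted compatibility constant,
which they bound for trees made of long paths with well separated jumps. We
replace this remainder by a sum of explicit local terms, which is valid on
all trees and for all tuning parameters. We then show that the resulting
oracle inequality \emph{can be reversed}: for every signal, the risk is at
least a universal constant times the bound. To our knowledge such a
converse is new even for the path graph, that is, for the Fused Lasso.

The rest of Section \ref{sec1} fixes the framework and reviews earlier
work. Section \ref{sec2} states the main theorem, and Section \ref{sec3}
collects the local bounds behind it. Section \ref{sec4} treats the path
graph. Section \ref{sec5} gives bounds in terms of the number of jumps and
extends them to connected graphs. Section \ref{sec6} concludes. The proofs
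are in the appendices.

\subsection{General framework}

Let $\cG=(V,E)$ be a connected graph with $V=\{1,\ldots,n\}$, $n\ge2$.
Orient its edges and let $D$ be the incidence matrix, so that
$(Df)_e=f_v-f_u$ for an edge $e$ from $u$ to $v$. We observe
$Y=f^0+\epsilon$, where $f^0\in\R^n$ and
$\epsilon\sim\mathcal N_n(0,\sigma^2\mathrm I_n)$, $\sigma>0$. For
$\lambda>0$, the \textbf{total variation regularized estimator} and its
\textbf{risk} are
\[
\hat f:=\arg\min_{f\in\R^n}\bigl\{\norm{Y-f}^2+2\lambda\norm{Df}_1\bigr\},
\qquad R=R_\lambda(f^0):=\ex\norm{\hat f-f^0}^2 .
\]
Here $\norm{\cdot}$ is the Euclidean norm. Our loss and our $\lambda$ are
thus $n$ times those of \citet{OG18}. We write
\[
\tau:=\lambda/\sigma,\qquad \cZ:=[-1,1]^E .
\]
The KKT conditions say that there is $\hat z\in\cZ$ with
\begin{equation}\label{kkt}
\hat f-f^0=\epsilon-\lambda D'\hat z,\qquad
\hat z_e(D\hat f)_e=\abs{(D\hat f)_e}\quad\text{for all }e\in E .
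\end{equation}

\subsection{Notation}

For $x\in\R^n$ and $U\subseteq V$, let $x(U):=\sum_{v\in U}x_v$ and
$\norm{x}_U^2:=\sum_{v\in U}x_v^2$. The letters $c,C$ stand for positive
universal constants, which may change from line to line. We write
$A\asymp B$ if $cB\le A\le CB$.

A \textbf{tree} is rooted at vertex $1$ and its edges point away from the
root. The edge entering $v\ne1$ carries the label $v$. Let $T_v$ be the set
consisting of $v$ and its descendants, and put
\[
m_v:=\abs{T_v},\qquad
\mu_v:=m_v-\max\{m_u: u\text{ is a child of }v\},
\]
with $\mu_v:=1$ if $v$ has no children. Summing over a subtree gives
\begin{equation}\label{flux}
(D'z)(T_v)=z_v\qquad(v\ne1,\ z\in\R^E).
\end{equation}

For $Z\sim\mathcal N(0,1)$ and $t\ge0$, let
\[
\phi(t):=\ex(\abs Z-t)_+^2 .
\]
The function $\phi$ is decreasing, $\sqrt\phi$ is $1$-Lipschitz, and
$\pr(\abs Z\ge t+1)\le\phi(t)\le e^{-t^2/2}$.

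We use Gaussian concentration in the following form
\citep[Chapters 3 and 5]{BLM13}. If $X$ is an $L$-Lipschitz function of a
standard Gaussian vector, then $\operatorname{Var}X\le L^2$ and
$\pr(X>\ex X+Lx)\le e^{-x^2/2}$ for $x\ge0$.

\subsection{Review of the literature}

All rates below are in our normalization, and $s$ denotes the number of
jumps.

\subsubsection{Oracle inequalities}

\begin{itemize}
\item \textbf{\citet{OG18}} build on \citet{DHL17} and take
$\tau\asymp\sqrt{n\log n}$. For a tree made of $g$ paths, with jumps
separated from each other and from the ends of these paths, their Corollary
6.1 has a remainder of order
\begin{equation}\label{old}
\sigma^2\log n\,\Bigl(\frac{ns}{\bar\Delta_h}
+(s+g)\log\frac{n}{s+g}\Bigr),
\end{equation}
where $\bar\Delta_h$ is a harmonic mean of distances between jumps.

\item \textbf{\citet{OG19,OG21}} lower the requirement on $\tau$ to the
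order $\sqrt{d_{\max}\log n}$, where $d_{\max}$ is the size of the largest
constant piece. The second paper introduces effective sparsity and
interpolating vectors, which we use below. For evenly spaced jumps on the
path its rate is $\sigma^2s\log(n/s)\log n$.

\item \textbf{\citet{GLCS20}} improve on \citet{LSRT17} and obtain
$\sigma^2s\log(en/s)$ on the path, for a suitable $\lambda$ and under a
minimum length condition. \citet{vdG20} shows that the method of
interpolating vectors also avoids the extra logarithm on the path when it
is combined with entropy bounds.

\item \textbf{\citet{ZC22}} and \textbf{\citet{C24}} prove pointwise upper
bounds on the path with an explicit dependence on $\lambda$, the latter for
arbitrary signals. \citet{CG26} extend the underlying minmax formula for
$\hat f$ to all graphs.

\item \textbf{\citet{HR16}} give an oracle inequality on general graphs in
terms of the pseudoinverse of $D$. It is effective on well connected graphs
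such as grids. \citet{PSST18} use depth-first search to transfer the rate
for signals of bounded variation from the path to any connected graph.
\end{itemize}

\subsubsection{Lower bounds}

\citet{OH16} show that, for fixed $\tau$, the supremum of $R/\sigma^2$ over
$\sigma$ is the expected squared distance of a Gaussian vector to a scaled
subdifferential. This describes signals with very large jumps, and the
distance still has to be evaluated. \citet{vdG18} compares the Lasso with
its noiseless version and obtains lower bounds in terms of the
compatibility constant under a beta-min condition. On the path,
\citet{FG18} prove that for every $\lambda$ the worst-case risk over signals
with at most $s$ jumps, spaced at least $d$ apart, is at least
$c\sigma^2\sqrt{sn/d}/(\log n)^5$.

\section{Approach for general tree graphs}\label{sec2}

In this section and the next, $\cG$ is a tree. Our oracle chooses an
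approximation $f\in\R^n$ and a dual vector $z\in\cZ$. The vector $z$ plays
the role of the active set, the signs and the weights at the same time.

Call $v$ \textbf{light} if $v\ne1$ and $m_v<\tau^2$, and \textbf{heavy}
otherwise. Let $\cL$ be the set of light vertices whose parent is heavy,
and let
\[
\cC(z):=\{v\ne1:\ v\text{ is heavy or }\abs{z_v}>1/2\}.
\]

\begin{definition}[\textbf{Effective dimension}]
For $z\in\cZ$ we define, with $\min\{1,\mu_v/0\}:=1$,
\[
\cV(z):=1+\sum_{v\in\cL}\phi\Bigl(\frac{\tau}{\sqrt{m_v}}\Bigr)
+\sum_{v\in\cC(z)}\min\Bigl\{1,\frac{\mu_v}{\tau^2(1-\abs{z_v})^2}\Bigr\}.
\]
\end{definition}

\begin{example}
We always have $\cV(z)\ge\cV(0)$. For the path graph,
$\cV(0)\asymp1+n/(1+\tau^2)$. For $k$ paths of $m<\tau^2$ vertices each,
attached to a common root, $\cV(0)=1+k\phi(\tau/\sqrt m)$. The case $m=1$
is the star graph.
\end{example}

\begin{definition}[\textbf{Approximation and estimation error}]
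For $f\in\R^n$ and $z\in\cZ$ let $G_z(f):=\norm{Df}_1-z'Df$ and
\[
\cA(f,z):=\norm{f-f^0}^2+2\lambda G_z(f),\qquad
\cE(z):=\lambda^2\norm{D'z}^2+\sigma^2\cV(z).
\]
\end{definition}

\begin{remark}
The function $G_z$ is convex and
\begin{equation}\label{gap}
G_z(f)\ge\sum_{e\in E}(1-\abs{z_e})\abs{(Df)_e}\ge0 .
\end{equation}
If $z$ agrees with the signs of $Df$ on a set $S$ of edges, then
$2\lambda G_z(f)\le4\lambda\norm{(Df)_{-S}}_1$, where $-S:=E\setminus S$.
This is the term that appears in the usual oracle inequalities.
\end{remark}

\begin{theorem}[Two-sided oracle inequality over tree graphs]\label{main}
There are universal constants $c,C>0$ such that, for every tree, every
$f^0\in\R^n$ and all $\lambda,\sigma>0$,
\[
c\inf_{f\in\R^n,\,z\in\cZ}\bigl\{\cA(f,z)+\cE(z)\bigr\}
\ \le\ \ex\norm{\hat f-f^0}^2\ \le\
\inf_{f\in\R^n,\,z\in\cZ}\bigl\{\cA(f,z)+C\cE(z)\bigr\}.
\]
\end{theorem}

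\begin{theorem}[Bounds in probability]\label{prob}
Fix $z\in\cZ$ and $\delta\in(0,1)$. With probability at least $1-\delta$,
\[
\norm{\hat f-f^0}^2\le
\inf_{f\in\R^n}\bigl\{\norm{f-f^0}^2+4\lambda G_z(f)\bigr\}
+C\cE(z)+4\sigma^2\log(1/\delta).
\]
Conversely, every median of $\norm{\hat f-f^0}^2$ is at least
$c\inf_{f,z}\{\cA(f,z)+\cE(z)\}$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{prob}]
See Appendix \ref{appA}.
\end{proof}

\begin{remark}
Consider any upper bound on the loss that holds in expectation, or with
probability greater than $1/2$. By the two theorems, it is at least a
universal constant times $\inf\{\cA+\cE\}$, whatever the tree, the signal
and the tuning parameter. This applies to all the bounds reviewed above.
Our constants are large, however, whereas those of \citet{OG18} are small
and explicit.
\end{remark}

\begin{remark}
For the lower bound we take $z=\ex\hat z$. If $\abs{z_v}$ is close to one,
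then $\hat z_v$ can hardly fluctuate, so by \eqref{kkt} the noise near $v$
passes into $\hat f$. This gives $\cE(z)\le CR$. The noise bounds used for
the upper bound then show that $\cA(f,z)\le CR$, where $f$ is the mean of
a modification of $\hat f$.
\end{remark}

\section{Control of the noise, a local approach}\label{sec3}

In this section $\sigma=1$, so that $\tau=\lambda$. We fix $z\in\cZ$ and
write
\[
a_v:=\lambda(1-\abs{z_v}),\qquad \beta:=\lambda D'z .
\]
Thus $\cE(z)=\norm\beta^2+\cV(z)$. The \textbf{slack} $a_v$ is the part of
the penalty on the edge $v$ that is available to absorb noise. All lemmas
of this section are proved in Appendix \ref{appB}. The first is a form of
the standard basic inequality; compare \citet{DHL17,OH16,OG21}.

\begin{lemma}[Basic inequality]\label{basic}
On any graph, for all $\epsilon,f\in\R^n$ and all $\tilde z\in\cZ$,
\[
\norm{\hat f-f^0}^2\le\norm{f-f^0}^2+2\lambda G_{\tilde z}(f)
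+\norm{\epsilon-\lambda D'\tilde z}^2 .
\]
\end{lemma}

For a connected set $U\subseteq V$, let $E(U)$ be the set of edges with
both ends in $U$. For edge weights $b\ge0$ put
\[
W_U(b):=\max_{\norm h_U\le1}
\Bigl\{\sum_{v\in U}\epsilon_vh_v-\sum_{e\in E(U)}b_e\abs{(Dh)_e}\Bigr\}.
\]
This is a nonnegative, $1$-Lipschitz function of $\epsilon$. Given a
partition of $V$ into connected sets $U$, we may drop the edges between
different parts and apply the Cauchy--Schwarz inequality to get
\begin{equation}\label{split}
W_V(b)^2\le\sum_UW_U(b)^2 .
\end{equation}

\subsection{Blocks}

\begin{lemma}[Noise on a connected set]\label{block}
Let $U$ be connected and $b_e\ge\alpha>0$ on $E(U)$. For every event $F$,
\[
\ex\bigl[W_U(b)^21_F\bigr]\le C\bigl(1+\pr(F)\abs U/\alpha^2\bigr).
\]
\end{lemma}

\subsection{General branching point}

Lemma \ref{block} is wasteful at a vertex that carries many small subtrees,
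as the star graph shows. There we need the exact Gaussian tail.

A \textbf{branch} is a set $B=T_u$ with $u\ne1$. Let
$M_B:=\max_{x\in B}\abs{\epsilon(T_x)}$ and
$\mathrm{TV}_B(h):=\sum_{x\in B}\abs{(Dh)_x}$. The latter includes the edge
that attaches $B$ to the rest of the tree. Put
\[
W^\circ_B(\alpha):=\max\bigl\{\epsilon'h-\alpha\mathrm{TV}_B(h):\
\norm h\le1,\ h=0\text{ outside }B\bigr\}.
\]

\begin{lemma}[Noise on a branch]\label{branch}
We have $\ex M_B^2\le16\abs B$. If $\alpha\ge\sqrt{\abs B}/2$, then
$\ex W_B^\circ(\alpha)^2\le C\phi(\alpha/\sqrt{\abs B})$.
\end{lemma}

\begin{definition}[\textbf{Hub}]
A hub $H$ is the union of a heavy vertex $v$, its center, and a possibly
empty family of branches $B=T_u$, with $u$ a child of $v$, such that
\[
\abs B\le2^{-11}\lambda^2\qquad\text{and}\qquad
\abs{z_x}\le1/2\ \text{ for all }x\in B .
\]
A branch of $H$ is \textbf{noisy} if $M_B\ge\lambda/4$. Let $\Omega_H$ be
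the event that the noisy branches have total size at most $\abs H/4$.
\end{definition}

Note that the top vertex of each branch of a hub belongs to $\cL$.

\begin{lemma}[Noise on a hub]\label{hub}
Each branch of a hub $H$ is noisy with probability at most $1/8$, and
$\pr(\Omega_H^c)\le\lambda^2/\abs H$. Moreover, with the sum taken over the
branches of $H$,
\[
\ex W_H(a)^2\le C\Bigl(1+\norm\beta_H^2
+\sum_B\phi\bigl(\lambda/\sqrt{\abs B}\bigr)\Bigr).
\]
\end{lemma}

\subsection{Decomposition of the tree}\label{skeleton}

The \textbf{skeleton} $K$ consists of the root and of all $v$ for which
$T_v$ meets $\cC(z)$. A vertex $v\in K\setminus\{1\}$ is a \textbf{tip} if
it has no child in $K$. It is a \textbf{link} if it has exactly one child
in $K$, which we denote by $v^+$. Tips belong to $\cC(z)$ and have disjoint
subtrees. If there are $\ell$ tips, then at most $2\ell+1$ vertices of $K$
are not links.

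The \textbf{cell} $P_v$ of $v\in K$ consists of $v$ and the subtrees of its
children outside $K$. The cells are connected and partition $V$. Vertices
outside $K$ are light and have $\abs{z_x}\le1/2$, so edges inside a cell
have slack at least $\lambda/2$. For a link we have
$\abs{P_v}=m_v-m_{v^+}\ge\mu_v$.

A \textbf{run} is a sequence of links $v_1,\ldots,v_k$ with
$v_{i+1}=v_i^+$. Put $v_{k+1}:=v_k^+$ and
$U:=\bigcup_{i\le k}P_{v_i}=T_{v_1}\setminus T_{v_{k+1}}$. By \eqref{flux}
and the Cauchy--Schwarz inequality,
\begin{equation}\label{run}
\abs{a_{v_i}-a_{v_j}}\le\abs{\beta(T_{v_i}\setminus T_{v_j})}
\le\sqrt{\abs U}\,\norm\beta_U\qquad(1\le i\le j\le k+1).
\end{equation}

\begin{lemma}[Decomposition into hubs and blocks]\label{decomp}
The set $V$ can be partitioned into hubs and further connected sets $U$,
called blocks, with the following property. There are numbers
$\alpha_U\in(0,\lambda]$ such that $a_e\ge\alpha_U$ on $E(U)$ and
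\[
\#\{\text{hubs}\}+\sum_{\text{blocks }U}
\bigl(1+\abs U/\alpha_U^2\bigr)\le C\cE(z).
\]
\end{lemma}

\section{Path graph}\label{sec4}

In this section $\cG$ is the path $1,2,\ldots,n$.

\subsection{Oracle inequality}

\begin{corollary}[Risk of the Fused Lasso]\label{path}
For all $f^0\in\R^n$ and $\lambda>0$,
\[
R_\lambda(f^0)\asymp\sigma^2+\inf_{f\in\R^n,\,z\in\cZ}
\Bigl\{\norm{f-f^0}^2+\lambda G_z(f)+\lambda^2\norm{D'z}^2
+\sum_{v=2}^n\frac{\sigma^2}{1+\tau^2(1-\abs{z_v})^2}\Bigr\}.
\]
\end{corollary}

\begin{proof}
See Appendix \ref{appC}.
\end{proof}

\subsection{Piecewise constant signals}

Let $S=\{i_1<\cdots<i_s\}\subseteq\{2,\ldots,n\}$ with $s\ge1$, and let
$q_1,\ldots,q_s\in\{-1,1\}$. Put $i_0:=1$, $i_{s+1}:=n+1$,
$q_0=q_{s+1}:=0$ and
\[
d_j:=i_j-i_{j-1},\qquad
\Gamma^2:=\sum_{j=1}^{s+1}\frac{(q_j-q_{j-1})^2}{d_j}.
\]
Let $\mathcal F(S,q)$ be the set of signals that jump exactly on $S$, with
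signs $q$. For an integer $1\le d\le n/(s+1)$, let $\mathcal F_{s,d}$ be the
set of signals with at most $s$ jumps whose constant pieces all have length
at least $d$.

\begin{corollary}[Exact rates for jump patterns]\label{pattern}
For every $\lambda>0$,
\begin{equation}\label{pat1}
\sup_{f^0\in\mathcal F(S,q)}R_\lambda(f^0)\asymp\sigma^2
\Bigl(\tau^2\Gamma^2+\frac n{1+\tau^2}+\sum_{j=1}^{s+1}\log(ed_j)\Bigr).
\end{equation}
Consequently,
\begin{align}
\inf_{\lambda>0}\sup_{f^0\in\mathcal F(S,q)}R_\lambda(f^0)
&\asymp\sigma^2\Bigl(\sqrt n\,\Gamma+\sum_{j=1}^{s+1}\log(ed_j)\Bigr),
\label{pat2}\\
\inf_{\lambda>0}\sup_{f^0\in\mathcal F_{s,d}}R_\lambda(f^0)
&\asymp\sigma^2\Bigl(\sqrt{\frac{sn}d}+s\log\frac{en}s\Bigr).\label{pat3}
\end{align}
\end{corollary}

\begin{proof}
See Appendix \ref{appC}.
\end{proof}

\begin{remark}
Formula \eqref{pat3} removes the factor $(\log n)^{-5}$ from the lower
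bound of \citet{FG18} and gives the matching upper bound. By \eqref{pat2},
the rate $\sigma^2s\log(en/s)$ can be attained on $\mathcal F(S,q)$ if and
only if $\Gamma^2=O(s^2\log^2(en/s)/n)$. This criterion is implied by the
minimum length condition of \citet{GLCS20}.
\end{remark}

\section{Explicit bounds and extension to more general graphs}\label{sec5}

Let $\cG$ be any connected graph. Let $S\subseteq E$ have size $s<n$, and
let $q\in\{-1,1\}^S$. Put $L_s:=(s+1)\log(en/(s+1))$ and
\[
\Gamma:=\min\bigl\{\norm{D'z}:z\in\cZ,\ z_S=q\bigr\}
=\max_{\norm h\le1}\bigl\{q'(Dh)_S-\norm{(Dh)_{-S}}_1\bigr\}.
\]
The two expressions agree by the minimax theorem. The number $n\Gamma^2$ is
the noiseless effective sparsity of \citet{OG21}. On the path, $\Gamma$ is
the quantity of Section \ref{sec4}. On a tree,
$n\Gamma^2\le(s+1)/\kappa^2(S)$, where $\kappa(S)$ is the \emph{unweighted}
compatibility constant of \citet{OG18}.

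\begin{theorem}[Oracle inequality for connected graphs]\label{graph}
Let $\lambda>0$, $\delta\in(0,1)$ and $\nu:=n/\tau^2$. With probability at
least $1-\delta$, all $f$ with $q_e(Df)_e\ge0$ for $e\in S$ satisfy
\begin{align*}
\norm{\hat f-f^0}^2\le{}&\norm{f-f^0}^2+4\lambda\norm{(Df)_{-S}}_1\\
&+\sigma^2\Bigl(\tau\Gamma+C\sqrt{L_s+\nu}+\sqrt{2\log(1/\delta)}\Bigr)^2 .
\end{align*}
The same bound without the term in $\delta$ holds for $R$. If $\cG$ is a
tree, both statements also hold with $\nu:=\cV(0)+\tau^2\Gamma^2$.
\end{theorem}

\begin{proof}
See Appendix \ref{appD}.
\end{proof}

\begin{remark}
If $\Gamma>0$, the choice $\tau^2=\sqrt n/\Gamma$ gives a remainder of order
$\sigma^2(\sqrt n\,\Gamma+L_s)$ on every connected graph. For the trees and
active sets in Section 6 of \citet{OG18}, their bound on $\kappa(S)$ gives
$\Gamma^2\le2s/\bar\Delta_h$. With $\tau^4=n\bar\Delta_h/s$, the rate
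\eqref{old} therefore improves to
\[
\sigma^2\Bigl(\sqrt{\frac{ns}{\bar\Delta_h}}+s\log\frac{en}{s}\Bigr).
\]
For $\bar\Delta_h\asymp n/s$ this is of order $\sigma^2s\log(en/s)$, while
\eqref{old} is at least of order $\sigma^2s^2\log n$.
\end{remark}

\begin{corollary}[Comparison with the noiseless problem]\label{noiseless}
Let $\cG$ be a tree. Let $f^*$ be the estimator computed from $Y=f^0$, and
let $s^*$ be its number of jumps. Then
\[
c\bigl(\norm{f^*-f^0}^2+\sigma^2\cV(0)\bigr)\le R\le
C\bigl(\norm{f^*-f^0}^2+\sigma^2\cV(0)+\sigma^2L_{s^*}\bigr).
\]
\end{corollary}

\begin{proof}
See Appendix \ref{appD}.
\end{proof}

\section{Conclusion}\label{sec6}

Over tree graphs, the risk of the total variation regularized estimator is
equivalent, signal by signal, to the value of an explicit deterministic
minimization problem. The oracle inequality of Theorem \ref{main} can
therefore be improved only in its constants. For graphs with cycles we have
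proved only an upper bound, and we leave a two-sided result open there. We
have also not addressed the data-driven choice of $\lambda$.

\appendix

\section{Proofs of Section \ref{sec2}}\label{appA}

In all appendices we take $\sigma=1$. The general case follows by dividing
$Y$, $f^0$, $f$ and $\lambda$ by $\sigma$.

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{prob}]
Fix $z\in\cZ$. Apply \eqref{split} to the partition of Lemma \ref{decomp}.
Using Lemma \ref{block} on the blocks and Lemma \ref{hub} on the hubs, we
obtain
\begin{equation}\label{WV}
\ex W_V(a)^2\le C\cE(z).
\end{equation}
By the minimax theorem,
$W_V(a)=\min\{\norm{\epsilon-D'u}:\abs{u_e}\le a_e\text{ for all }e\}$.
The minimizer $u$ is unique, since $D'$ is injective by \eqref{flux}. It is
therefore an odd function of $\epsilon$, and $\ex u=0$.

Apply Lemma \ref{basic} with $\tilde z:=z+u/\lambda\in\cZ$. This gives, for
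all $f$,
\[
\norm{\hat f-f^0}^2\le\norm{f-f^0}^2+2\lambda G_z(f)-2u'Df
+\bigl(\norm\beta+W_V(a)\bigr)^2 .
\]
Taking expectations and using \eqref{WV} proves the upper bound in Theorem
\ref{main}. For Theorem \ref{prob}, note that
$\abs{u'Df}\le\lambda G_z(f)$ by \eqref{gap}, and that
$W_V(a)\le\ex W_V(a)+\sqrt{2\log(1/\delta)}$ with probability at least
$1-\delta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $\hat h:=\hat f-f^0$ and $r(U):=\ex\norm{\hat h}_U^2$, so that $r$ is
additive and $r(V)=R$. We choose
\[
z:=\ex\hat z
\]
and use the notation of Section \ref{sec3} for this $z$. By \eqref{kkt},
$\beta=-\ex\hat h$. Hence
\begin{equation}\label{centered}
\norm\beta_U^2\le r(U)\quad\text{for all }U,\qquad
\epsilon=(\hat h-\ex\hat h)+\lambda D'(\hat z-z).
\end{equation}
If $z_v\ge0$, then $\ex\abs{\hat z_v-z_v}=2\ex(\hat z_v-z_v)_+\le2(1-z_v)$.
The case $z_v\le0$ is symmetric, so
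\begin{equation}\label{fluct}
\lambda\,\ex\abs{\hat z_v-z_v}\le2a_v .
\end{equation}
We show that $\cE(z)\le CR$, and then construct $f$ with $\cA(f,z)\le CR$.

\medskip\noindent\textbf{Step 1: the estimation error.}
Since $\hat h(V)=\epsilon(V)$, we have $R\ge1$. For $v\ne1$ we have
$\hat h(T_v)=\epsilon(T_v)-\lambda\hat z_v$. Thus
$\norm{\hat h}_{T_v}^2\ge(\abs{\epsilon(T_v)}-\lambda)_+^2/m_v$, and
\[
r(T_v)\ge\max\bigl\{\phi(\lambda/\sqrt{m_v}),\ \lambda^2z_v^2/m_v\bigr\},
\]
where the second bound comes from $\beta(T_v)=\lambda z_v$. The subtrees
$T_v$, $v\in\cL$, are disjoint, so the first sum in $\cV(z)$ is at most $R$.
Each tip $v$ has $r(T_v)\ge\min\{\phi(1),1/4\}$, so $\ell\le CR$.

Write $t_v:=\min\{1,\mu_v/a_v^2\}$. Consider a run $v_1,\ldots,v_k$ with
$\sum_{i\le k}t_{v_i}\ge100$, and let $U$ be the union of its cells. Since
$\abs U\ge\sum_{i\le k}\mu_{v_i}$, we have
$\min_{i\le k}a_{v_i}\le\sqrt{\abs U}/10$. By \eqref{run} and
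\eqref{centered},
\[
\max\{a_{v_1},a_{v_{k+1}}\}\le\sqrt{\abs U}\bigl(0.1+\sqrt{r(U)}\bigr).
\]
Summing the identity in \eqref{centered} over $U$ gives
\[
\epsilon(U)=(\hat h-\ex\hat h)(U)+\lambda(\hat z-z)_{v_1}
-\lambda(\hat z-z)_{v_{k+1}} .
\]
Take expected absolute values, use \eqref{fluct} and divide by
$\sqrt{\abs U}$. We get
\[
\sqrt{2/\pi}\le\sqrt{r(U)}+4\bigl(0.1+\sqrt{r(U)}\bigr),
\]
and therefore $r(U)\ge1/200$.

A maximal run is determined by its vertex $v_{k+1}$, which is not a link.
So there are at most $2\ell+1$ maximal runs. Cut each of them into runs
with $\sum t_v\in[100,101]$ and one remainder with $\sum t_v<100$. The sets
$U$ of these runs are disjoint, so there are at most $200R$ runs of the
first kind. Adding the vertices that are not links, we find
\[
\sum_{v\in\cC(z)}t_v\le101(2\ell+1)+101\cdot200R\le CR .
\]
Together with $\norm\beta^2\le R$, this proves
\begin{equation}\label{ER}
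\cE(z)\le CR .
\end{equation}

\medskip\noindent\textbf{Step 2: the estimator on a hub.}
Take the partition of Lemma \ref{decomp}. Remove from the hubs every branch
$B$ with $r(B)>1$ and make it a block with $\alpha_B=\lambda/2$. There are
at most $R$ such branches. By \eqref{ER}, the new partition satisfies
\begin{equation}\label{newpart}
\#\{\text{hubs}\}+\sum_{\text{blocks }U}\bigl(1+\abs U/\alpha_U^2\bigr)
\le CR .
\end{equation}

Let $H$ be a hub of the new partition, with center $v$ and size $w$. Call a
branch $B$ of $H$ \emph{good} if it is not noisy and
$\norm{\hat h}_B^2\le8$. For $x$ in a good branch,
\[
\lambda\abs{\hat z_x}=\abs{\epsilon(T_x)-\hat h(T_x)}
\le\lambda/4+\sqrt{8\abs B}<\lambda ,
\]
so $(D\hat f)_x=0$ by \eqref{kkt}. Thus $\hat f$ equals $\hat f_v$ on every
good branch.

By Lemma \ref{hub} and Markov's inequality, each branch is good with
probability at least $3/4$. Hence $\pr(\hat f_x=\hat f_y)\ge1/2$ for all
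$x,y\in H$, and
\[
(f^0_x-f^0_y)^2\le2\,\ex(\hat h_x-\hat h_y)^2\le4r(\{x\})+4r(\{y\}).
\]
Let $\bar f$ be the average of $f^0$ over $H$. It follows that
\begin{equation}\label{flat}
\norm{f^0-\bar f}_H^2=\frac1{2w}\sum_{x,y\in H}(f^0_x-f^0_y)^2\le4r(H).
\end{equation}

Let $F_H$ be the event that the branches which are not good have total size
greater than $w/2$. On $F_H\cap\Omega_H$, the branches with
$\norm{\hat h}_B^2>8$ have total size greater than $w/4$. There are then at
least $w/(4\lambda^2)$ of them, so $\norm{\hat h}_H^2\ge w/\lambda^2$. By
Lemma \ref{hub} and Markov's inequality,
\begin{equation}\label{FH}
\pr(F_H)\le(1+r(H))\lambda^2/w .
\end{equation}

\medskip\noindent\textbf{Step 3: flattening the estimator.}
Define a random vector $\tilde f$ as follows. On each hub $H$ for which
$F_H$ does not occur, let $\tilde f$ be constant, equal to the value of
$\hat f$ at the center. Elsewhere let $\tilde f=\hat f$. Branches are
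complete subtrees and the values at the centers are unchanged. Hence
$(D\tilde f)_e\in\{0,(D\hat f)_e\}$ for every edge $e$, and
\begin{equation}\label{compl}
\hat z'D\tilde f=\norm{D\tilde f}_1 .
\end{equation}
Outside $F_H$ we have $\hat f=\hat f_v$ on at least half of $H$, so
\[
\sqrt{w/2}\,\abs{\hat f_v-\bar f}\le\norm{\hat f-\bar f}_H
\le\norm{\hat h}_H+\norm{f^0-\bar f}_H .
\]
Thus $\norm{\tilde f-f^0}_H\le2\norm{\hat h}_H+3\norm{f^0-\bar f}_H$,
whether or not $F_H$ occurs. By \eqref{flat},
\begin{equation}\label{tilde}
\ex\norm{\tilde f-f^0}^2\le CR .
\end{equation}

\medskip\noindent\textbf{Step 4: the approximation error.}
Let $\gamma:=\lambda\,\ex G_z(\tilde f)$, which is finite. Let
$\tilde f^\dagger$ and $F_H^\dagger$ be built in the same way from an
independent copy of $\epsilon$, and put $\xi:=\tilde f-\tilde f^\dagger$.
By \eqref{compl} and \eqref{centered},
\[
\lambda G_z(\tilde f)=\lambda(\hat z-z)'D\tilde f
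=\epsilon'\tilde f-(\hat h-\ex\hat h)'\tilde f .
\]
The vectors $\epsilon$ and $\hat h-\ex\hat h$ are centered, and $\epsilon$
is independent of $\tilde f^\dagger$. So \eqref{tilde} gives
\begin{equation}\label{gamma}
\gamma=\ex\,\epsilon'\xi-\ex(\hat h-\ex\hat h)'(\tilde f-f^0)
\le\ex\,\epsilon'\xi+CR .
\end{equation}

On each part $U$ of the partition, by the definition of $W_U$,
\[
\sum_{x\in U}\epsilon_x\xi_x\le
\frac14\sum_{e\in E(U)}a_e\abs{(D\xi)_e}+W_U(a/4)\norm\xi_U .
\]
Suppose that $U=H$ is a hub and that neither $F_H$ nor $F_H^\dagger$
occurs. Then $\xi$ is constant on $H$, and we bound the left side by
$\abs{\epsilon(H)}\abs H^{-1/2}\norm\xi_H$ instead. Summing over the parts
and using \eqref{gap}, we obtain
\[
\epsilon'\xi\le\frac\lambda4\bigl(G_z(\tilde f)+G_z(\tilde f^\dagger)\bigr)
+\Xi\,\norm\xi ,
\]
where
\[
\Xi^2:=\sum_{\text{blocks }U}W_U(a/4)^2+\sum_{\text{hubs }H}
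\Bigl(\frac{\epsilon(H)^2}{\abs H}+W_H(a/4)^21_{F_H\cup F_H^\dagger}\Bigr).
\]
By \eqref{FH} and Lemma \ref{block} with $\alpha=\lambda/8$, the term of a
hub $H$ has expectation at most $C(1+r(H))$. Lemma \ref{block} for the
blocks and \eqref{newpart} now give $\ex\,\Xi^2\le CR$. Also
$\ex\norm\xi^2\le CR$ by \eqref{tilde}. So \eqref{gamma} yields
$\gamma\le\gamma/2+CR$, that is, $\gamma\le CR$.

Finally let $f:=\ex\tilde f$. By Jensen's inequality,
$\cA(f,z)\le\ex\norm{\tilde f-f^0}^2+2\gamma\le CR$. With \eqref{ER}, this
completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{prob}]
The map $Y\mapsto\hat f$ is a proximal map. Hence $\norm{\hat h}$ is a
$1$-Lipschitz function of $\epsilon$ and has variance at most one. Any
median $M$ of $\norm{\hat h}$ thus satisfies $\ex\norm{\hat h}\le M+1$, so
that $R\le(M+1)^2+1$. Since $\norm{\hat h}\ge\abs{\epsilon(V)}/\sqrt n$, we
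have $M\ge1/2$. Therefore $R\le CM^2$, and Theorem \ref{main} applies.
\end{proof}

\section{Proofs of Section \ref{sec3}}\label{appB}

\begin{proof}[Proof of Lemma \ref{basic}]
By \eqref{kkt},
\[
(\hat f-Y)'(\hat f-f)=\lambda\hat z'D(f-\hat f)
\le\lambda\norm{Df}_1-\lambda\tilde z'D\hat f
=\lambda G_{\tilde z}(f)-\lambda\tilde z'D(\hat f-f).
\]
Hence
\begin{align*}
2(\hat f-f^0)'(\hat f-f)
&\le2\lambda G_{\tilde z}(f)+2(\epsilon-\lambda D'\tilde z)'(\hat f-f)\\
&\le2\lambda G_{\tilde z}(f)+\norm{\epsilon-\lambda D'\tilde z}^2
+\norm{\hat f-f}^2 .
\end{align*}
The left side equals $\norm{\hat f-f^0}^2+\norm{\hat f-f}^2-\norm{f-f^0}^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
We reduce to a path by depth-first search, as in \citet{PSST18}, and then
use a Haar basis. Haar bases are used for related Gaussian widths by
\citet{GMS20}.

Number the vertices of $U$ as $1,\ldots,N$ in depth-first order. The search
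crosses each edge at most twice, so
$\sum_{i<N}\abs{h_{i+1}-h_i}\le2\sum_{e\in E(U)}\abs{(Dh)_e}$.

Split $\{1,\ldots,N\}$ recursively into two intervals whose sizes differ by
at most one. At depth $j\ge0$ there are at most $2^j$ intervals $I$ with
$\abs I\ge2$. They are disjoint and satisfy $\abs I\le2^{1-j}N$. Let $\psi_I$
be a unit vector supported on $I$, constant on each half of $I$, with sum
zero. The $\psi_I$ and the normalized constant vector form an orthonormal
basis. The partial sums of $\psi_I$ vanish outside $I$ and are at most
$\norm{\psi_I}_1/2\le\sqrt{2^{-j}N}$ in absolute value.

Let $J$ be the least nonnegative integer with $2^J\ge324N/\alpha^2$. Let
$\eta:=\sum_I\theta_I\psi_I$, where, for $I$ of depth $j$, $\theta_I$ is
$\epsilon'\psi_I$ clipped to $[-(j-J)_+,(j-J)_+]$. Then $\eta$ has sum zero,
and its partial sums are bounded in absolute value by
\[
\sqrt{2^{-J}N}\sum_{i\ge1}i2^{-i/2}\le9\sqrt{2^{-J}N}\le\alpha/2 .
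\]
Summation by parts gives $\eta'h\le\alpha\sum_{e\in E(U)}\abs{(Dh)_e}$ for
all $h$. Hence $W:=W_U(b)\le\norm{\epsilon-\eta}_U$, and
\[
\ex W^2\le1+\sum_{j\ge0}2^j\phi((j-J)_+)\le C2^J\le C(1+N/\alpha^2).
\]
Finally, $\ex[W^21_F]\le2(\ex W)^2\pr(F)+2\operatorname{Var}W$, and
$\operatorname{Var}W\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{branch}]
Let $m:=\abs B$. In a depth-first order of $B$, each $T_x$ is an interval.
So $M_B$ is at most twice the largest absolute partial sum of $\epsilon$ in
this order. Doob's inequality gives $\ex M_B^2\le16m$.

Put $t:=\alpha/\sqrt m\ge1/2$ and $W^\circ:=W_B^\circ(\alpha)$. We have
$0\le W^\circ\le W_B(\alpha)$, where $\alpha$ is read as a constant weight.
Lemma \ref{block} and concentration therefore give $\ex(W^\circ)^8\le C$.

Let $\Omega$ be the event on which, with $x$ and $y$ ranging over $B$,
\[
\max_{m_x\le m/2}\abs{\epsilon(T_x)}\le\alpha,\qquad
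M_B\le\frac{5\alpha}4,\qquad
\max_{x,y}\bigl(\epsilon(T_x)-\epsilon(T_y)\bigr)\le\frac{3\alpha}2 .
\]
An empty maximum is zero. The three maxima have means at most $8\sqrt m$
and Lipschitz constants at most $\sqrt{m/2}$, $\sqrt m$ and $\sqrt m$. For
$t\ge8$ we get
\[
\pr(\Omega^c)\le e^{-(t-8)^2}+e^{-(5t/4-8)^2/2}+e^{-(3t/2-8)^2/2}.
\]
Since $25/32>3/4$, it follows that $\pr(\Omega^c)\le Ce^{-3t^2/4}$ for all
$t\ge1/2$. By H\"older's inequality,
\[
\ex[(W^\circ)^21_{\Omega^c}]\le C\pr(\Omega^c)^{3/4}
\le Ce^{-9t^2/16}\le C\phi(t).
\]

Now suppose that $\Omega$ occurs, and put
$\theta:=(\max_{m_x>m/2}\abs{\epsilon(T_x)}-\alpha)_+\le\alpha/4$. We claim
that there is $\eta\in\R^B$ with
\[
\norm{\epsilon-\eta}_B=2\theta/\sqrt m\qquad\text{and}\qquad
\abs{\eta(T_x)}\le\alpha\ \text{ for all }x\in B .
\]
If $\theta=0$, take $\eta=\epsilon$. Otherwise we may assume by symmetry
that $\epsilon(T_y)=\alpha+\theta$ for some $y\in B$. Then
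$\epsilon(T_x)\ge-\alpha/2$ for all $x\in B$. Subtract $2\theta/m$ from each
coordinate of $\epsilon$ to obtain $\eta$. This lowers every
$\epsilon(T_x)$ by at most $2\theta\le\alpha/2$, and by at least $\theta$ if
$m_x>m/2$. The claim follows.

If $h$ vanishes outside $B$, then
$\sum_{x\in B}\eta_xh_x=\sum_{x\in B}\eta(T_x)(Dh)_x\le\alpha\mathrm{TV}_B(h)$.
Thus $W^\circ\le2\theta/\sqrt m$ on $\Omega$. The sets $T_x\subseteq B$ with
$m_x>m/2$ are nested, so L\'evy's maximal inequality gives
$\pr(\theta>y)\le2\pr(\abs{\epsilon(B)}>\alpha+y)$ for $y>0$. Hence
$\ex\theta^2\le2m\phi(t)$ and $\ex[(W^\circ)^21_\Omega]\le8\phi(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hub}]
Let $w:=\abs H$ and let $v$ be the center. By Lemma \ref{branch},
$\pr(M_B\ge\lambda/4)\le256\abs B/\lambda^2\le1/8$. These events are
independent for different branches. So the total size of the noisy branches
has mean at most $w/8$ and variance at most
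$\sum_B\abs B^2\le2^{-11}\lambda^2w$. Chebyshev's inequality gives
$\pr(\Omega_H^c)\le\lambda^2/w$.

Let $\alpha_B:=\min_{x\in B}a_x\in[\lambda/2,\lambda]$. By \eqref{flux},
$\alpha_B\ge\lambda-\sqrt{\abs B}\norm\beta_B$. Define
\[
\Theta:=\frac{\abs{\epsilon(H)}}{\sqrt w}
+\Bigl(\sum_BW_B^\circ(\alpha_B)^2\Bigr)^{1/2}.
\]
Since $\sqrt\phi$ is $1$-Lipschitz, Lemma \ref{branch} gives
\[
\ex\Theta^2\le C\Bigl(1+\norm\beta_H^2
+\sum_B\phi\bigl(\lambda/\sqrt{\abs B}\bigr)\Bigr).
\]
It remains to prove that $\ex W_H(a)^2\le C(1+\ex\Theta^2)$.

Let $\norm h_H\le1$, and let $\Sigma$ be the sum of $\mathrm{TV}_B(h)$ over
the branches that are not noisy. For such a branch,
\[
\sum_{x\in B}\epsilon_x(h_x-h_v)=\sum_{x\in B}\epsilon(T_x)(Dh)_x
\le\frac\lambda4\mathrm{TV}_B(h).
\]
For a noisy branch, the left side is at most
$\alpha_B\mathrm{TV}_B(h)+W_B^\circ(\alpha_B)\norm{h-h_v}_B$. We add
$h_v\epsilon(H)$ and use $\norm{h-h_v}_H\le1+\sqrt w\abs{h_v}$ to get
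\begin{equation}\label{hubineq}
\sum_{x\in H}\epsilon_xh_x-\sum_{e\in E(H)}a_e\abs{(Dh)_e}
\le\Theta\bigl(1+\sqrt w\abs{h_v}\bigr)-\frac\lambda4\Sigma .
\end{equation}

For $x\in B$ we have $\abs{h_v}\le\abs{h_x}+\mathrm{TV}_B(h)$. On
$\Omega_H$, the center and the branches that are not noisy contain at least
$w/2$ vertices. Summing over these vertices gives
$w\abs{h_v}/2\le\sqrt w+2^{-11}\lambda^2\Sigma$, and so
\[
\sqrt w\abs{h_v}\le2+\frac{\lambda^2\Sigma}{4\sqrt w}.
\]
By \eqref{hubineq}, $W_H(a)\le3\Theta$ on
$\Omega_H\cap\{\Theta\le\sqrt w/\lambda\}$. The complement $F$ of this event
has probability at most $(1+\ex\Theta^2)\lambda^2/w$. Lemma \ref{block} with
$\alpha=\lambda/2$ gives $\ex[W_H(a)^21_F]\le C(1+\ex\Theta^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decomp}]
Write $\cE:=\cE(z)$. Call a link $v$ \emph{regular} if
$\abs{P_v}=\mu_v<a_v^2$. Call all other vertices of $K$ \emph{special}. We
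first show that
\begin{equation}\label{special}
\#\{\text{special vertices}\}
+\sum_{v\text{ regular}}\abs{P_v}/a_v^2\le C\cE .
\end{equation}

\emph{Tips.} A light tip $x$ has $\abs{z_x}>1/2$, so by \eqref{flux}
\begin{equation}\label{lighttip}
\norm\beta_{T_x}^2\ge\frac{\lambda^2}{4m_x}\ge\frac14 .
\end{equation}
A heavy tip $x$ has only light children. If $\mu_x\ge\lambda^2/2$, then $x$
contributes at least $1/2$ to $\cV(z)$. Otherwise $x$ has a child
$u\in\cL$ with $m_u>\lambda^2/2$, which contributes at least $\phi(\sqrt2)$.
Hence $\ell\le C\cE$, and at most $C\cE$ vertices of $K$ are not links.

\emph{Links with $\abs{P_v}>\mu_v$.} Such a link has a child $u\notin K$
with $m_u>m_{v^+}$. As $u$ is light, we have $m_{v^+}<\lambda^2$. Also
$m_v\ge2m_{v^+}$. Assign $v$ to a tip $x\in T_{v^+}$, which is necessarily
light. Suppose that $k\ge1$ links are assigned to $x$. They lie on the path
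from $x$ to the root, and the size of the subtree at least doubles at each
of them. For the highest one, $2^{k-1}m_x\le m_{v^+}<\lambda^2$. By
\eqref{lighttip}, $k\le2^{k-1}\le4\norm\beta_{T_x}^2$. So there are at most
$4\norm\beta^2$ such links in total.

\emph{Links with $\abs{P_v}=\mu_v$.} We bound the sum of
$\min\{1,\abs{P_v}/a_v^2\}$ over these links. Those in $\cC(z)$ contribute
at most $\cV(z)$. The others are light and have $a_v\ge\lambda/2$. Their
cells are disjoint and lie in those subtrees $T_u$, $u\in\cL$, that contain
a tip. These subtrees have total size at most $\ell\lambda^2$, so the
contribution is at most $4\ell$. Each link of this kind that is not regular
contributes $1$ to the sum. This proves \eqref{special}.

\emph{Cells of special vertices.} If $\abs{P_v}<\lambda^2$, let $P_v$ be a
block with $\alpha_{P_v}=\lambda/2$. Otherwise $v$ is heavy, and its children
$u\notin K$ belong to $\cL$. Each such $T_u$ with $m_u>2^{-11}\lambda^2$
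becomes a block with $\alpha_{T_u}=\lambda/2$, and the rest of $P_v$ is a
hub. Each of these subtrees contributes at least $\phi(2^{11/2})$ to
$\cV(z)$, so there are at most $C\cE$ of them. All blocks formed so far
satisfy $1+\abs U/\alpha_U^2\le5$.

\emph{Cells of regular vertices.} Let $v_1,\ldots,v_k$ be a maximal run of
regular links. The vertex $v_{k+1}$ is special, so there are at most $C\cE$
such runs. Start with $i=1$, and let $j\ge i$ be the first index for which
$j=k$ or $a_{v_{j+1}}\notin[a_{v_i}/2,2a_{v_i}]$. Form the block
$U:=P_{v_i}\cup\cdots\cup P_{v_j}$ with $\alpha_U:=a_{v_i}/2>0$, and repeat
from $i=j+1$ until the run is exhausted. Since $\alpha_U\le\lambda/2$, all
edges in $E(U)$ have slack at least $\alpha_U$. Moreover
\[
\abs U/\alpha_U^2\le16\sum_{l=i}^j\abs{P_{v_l}}/a_{v_l}^2 .
\]
If $j<k$, then \eqref{run} gives
$\alpha_U\le\abs{a_{v_i}-a_{v_{j+1}}}\le\sqrt{\abs U}\norm\beta_U$, and so
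$1\le\abs U/\alpha_U^2+\norm\beta_U^2$. Only one block in each run has
$j=k$. Summing over the blocks and using \eqref{special} finishes the proof.
\end{proof}

\section{Proofs of Section \ref{sec4}}\label{appC}

\begin{proof}[Proof of Corollary \ref{path}]
On the path, $\mu_v=1$ for all $v$, and $\cL$ has at most one element. There
are fewer than $\lambda^2$ vertices $v\ne1$ outside $\cC(z)$, and each of
them has $1/(1+a_v^2)\le4/\lambda^2$. Hence
\[
\cV(z)\asymp\bar\cV(z):=1+\sum_{v=2}^n\frac1{1+a_v^2},
\]
and the claim follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pattern}]
Put $z_1=z_{n+1}:=0$, so that $(D'z)_v=z_v-z_{v+1}$. Under the constraint
$z_S=q$, the minimum of $\norm{D'z}^2$ equals $\Gamma^2$. It is attained by
the linear interpolation $z^*$ of the values $q_j$ at the points $i_j$.

\emph{Upper bound in \eqref{pat1}.} Let
$g_v:=\min\{\lambda,\min_{0\le j\le s+1}\abs{v-i_j}^{1/2}\}$, and let $z_v$
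be $z_v^*$ clipped to $[-1+g_v/\lambda,1-g_v/\lambda]$. Then $z_S=q$, so
$\cA(f^0,z)=0$. Moreover $a_v\ge g_v$ and
\[
\lambda\abs{z_v-z_{v+1}}\le\lambda\abs{z_v^*-z_{v+1}^*}+\abs{g_v-g_{v+1}}.
\]
Comparison with the harmonic series gives
\[
\sum_{v=1}^n(g_v-g_{v+1})^2\le C\sum_j\log(ed_j),\qquad
\sum_{v=2}^n\frac1{1+g_v^2}\le\frac n{1+\lambda^2}+C\sum_j\log(ed_j).
\]
The upper bound follows from Corollary \ref{path}.

\emph{Lower bound in \eqref{pat1}.} Let $\rho<\infty$ be the supremum in
\eqref{pat1}. Fix $f^1\in\mathcal F(S,q)$ and take $f^0=tf^1$ with
$t\to\infty$. By Theorem \ref{main} there are pairs $(f^{(t)},z^{(t)})$ with
$\cA+\cE\le C\rho$. Then $f^{(t)}-tf^1$ stays bounded, so
$q_j(Df^{(t)})_{i_j}\to\infty$ for $1\le j\le s$. Since
$G_{z^{(t)}}(f^{(t)})$ stays bounded too, $z^{(t)}_S\to q$. As $\bar\cV$ is
continuous, any limit point $z$ of $z^{(t)}$ satisfies
\[
z_S=q,\qquad \norm\beta^2+\bar\cV(z)\le C\rho .
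\]
In particular, $\lambda^2\Gamma^2$, $n/(1+\lambda^2)$ and $s+1$ are all at
most $C\rho$.

Consider the piece $I_j=\{i_{j-1},\ldots,i_j-1\}$. At least one of
$i_{j-1},i_j$ lies in $S$. Starting from this edge and moving into $I_j$,
list the slacks as $b_0=0,b_1,\ldots,b_{d_j-1}$. Hardy's inequality gives
\[
\sum_{i=1}^{d_j-1}\frac{b_i^2}{i^2}
\le4\sum_{i=1}^{d_j-1}(b_i-b_{i-1})^2\le4\norm\beta_{I_j}^2 .
\]
Since $2/i\le1/(1+b_i^2)+(1+b_i^2)/i^2$, we obtain
\[
2\log d_j\le\sum_{i=1}^{d_j-1}\frac1{1+b_i^2}+2+4\norm\beta_{I_j}^2 .
\]
Summing over $j$ yields $\sum_j\log(ed_j)\le C\rho$.

\emph{Proof of \eqref{pat2}.} Choose $\lambda^2=\sqrt n/\Gamma$ for the
upper bound. For the lower bound, note that
$\lambda^2\Gamma^2+n/(1+\lambda^2)\ge c\sqrt n\,\Gamma$. For $\lambda\ge1$
this is the inequality between arithmetic and geometric means, and for
$\lambda<1$ it follows from $\Gamma^2\le4n$.

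\emph{Proof of \eqref{pat3}.} Every pattern in $\mathcal F_{s,d}$ has
$\Gamma^2\le4s/d$ and, by concavity, $\sum_j\log(ed_j)\le L_s$. A constant
signal has risk at most $C(1+n/\lambda^2)$, by Corollary \ref{path} with
$z=0$. The choice $\lambda^4=nd/s$ gives the upper bound. For the lower
bound we apply \eqref{pat2} to two patterns. Alternating signs with
$d_1=\cdots=d_s=d$ give $\Gamma^2\ge s/d$. A pattern with $s$ jumps and all
$d_j\ge\lfloor n/(s+1)\rfloor$ gives $\sum_j\log(ed_j)\ge cs\log(en/s)$.
\end{proof}

\section{Proofs of Section \ref{sec5}}\label{appD}

\subsection{Preliminaries}

We use the integrality of circulations \citep[Chapter 11]{S03}: any real
circulation in a directed graph can be turned into an integer circulation
by rounding the value on each arc up or down.

We also need a one-sided version of Lemma \ref{block}. Related estimates
appear in \citet{GLCS20} and \citet{M20}.

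\begin{lemma}[One-sided penalty on a path]\label{oneside}
For $\epsilon\sim\mathcal N_N(0,\mathrm I_N)$, let
\[
W^-:=\max_{\norm h\le1}
\Bigl\{\epsilon'h-\frac\lambda2\sum_{i<N}(h_i-h_{i+1})_+\Bigr\}.
\]
Then $\ex(W^-)^2\le C(\log(eN)+N/\lambda^2)$.
\end{lemma}

\begin{proof}
Let $g_i:=\min\{\sqrt i,\sqrt{N-i},\lambda/4\}$ for $0\le i\le N$. We have
$\frac\lambda2x_+\ge g_i\abs x+g_ix$ for all real $x$. For $\norm h\le1$,
\[
\Bigl|\sum_{i<N}g_i(h_i-h_{i+1})\Bigr|
=\Bigl|\sum_{i=1}^N(g_i-g_{i-1})h_i\Bigr|\le C\sqrt{\log(eN)} .
\]
So $W^-\le W_{\{1,\ldots,N\}}(g)+C\sqrt{\log(eN)}$, where the edge
$(i,i+1)$ has weight $g_i$. Cut this edge whenever $i$ or $N-i$ belongs to
$\{1,2,4,\ldots\}$. This leaves at most $C\log(eN)$ intervals $U$. The edges
inside $U$ satisfy $\min\{i,N-i\}\ge\abs U$, and hence
$g_i\ge\min\{\sqrt{\abs U},\lambda/4\}$. Now apply \eqref{split} and Lemma
\ref{block}.
\end{proof}

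\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{graph}]
Among the minimizers in the definition of $\Gamma$, let $z$ have the
smallest $\ell^1$-norm. By the minimax theorem,
\begin{align*}
W&:=\max_{\norm h\le1}\Bigl\{\epsilon'h
-\lambda\sum_{e\notin S}\bigl(\abs{(Dh)_e}-z_e(Dh)_e\bigr)\Bigr\}\\
&\phantom{:}=\min\bigl\{\norm{\epsilon-\lambda D'(\tilde z-z)}:\
\tilde z\in\cZ,\ \tilde z_S=q\bigr\}.
\end{align*}
Apply Lemma \ref{basic} with a minimizing $\tilde z$. For all $f$ as in the
theorem, we get
\[
\norm{\hat f-f^0}^2\le\norm{f-f^0}^2+4\lambda\norm{(Df)_{-S}}_1
+(\lambda\Gamma+W)^2 .
\]
As $W$ is $1$-Lipschitz in $\epsilon$, it suffices to prove
$\ex W^2\le C(L_s+\nu)$.

\medskip\noindent\textbf{Step 1: $z$ is a small acyclic flow.}
In Steps 1 to 3 we orient the edges outside $S$ so that $z_e\ge0$, and view
$z_{-S}$ as a flow. No directed cycle carries positive flow. Otherwise we
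could lower $\norm z_1$ without changing $D'z$.

Let $y:=D'z$ and $b:=D_S'q$. Then $y-b$ is the net inflow of $z_{-S}$, and
$\norm b_1\le2s$. If $e\notin S$ goes from $u$ to $v$ and $z_e>0$, then
$y_v\le y_u$, since otherwise decreasing $z_e$ would decrease $\norm y$.
So no flow enters $A_+:=\{y>0\}$, and no flow leaves $A_-:=\{y<0\}$. Hence
$\norm y_1=y(A_+)-y(A_-)\le b(A_+)-b(A_-)\le2s$, and
\begin{equation}\label{supply}
\norm{D_{-S}'z_{-S}}_1=\norm{y-b}_1\le4s .
\end{equation}
Steps 2 and 3 use only \eqref{supply} and acyclicity.

\medskip\noindent\textbf{Step 2: a cover by directed paths.}
The flow $2z_{-S}$ has total supply at most $4s$. Complete it to a
circulation by adding a source, a sink and a return arc, and round it to an
integer circulation. The return arc then carries at most $4s$ units. By
acyclicity, the rounded flow is a sum of at most $4s$ directed paths in
$(V,E\setminus S)$. These paths use each edge at most twice, and they use
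every edge with $z_e\ge1/2$.

Add a one-vertex path in each of the at most $s+1$ components of
$(V,E\setminus S)$. Choose a spanning forest of this graph in which every
tree contains exactly one vertex lying on a path, its root. No forest edge
lies on a path, so forest edges have $z_e<1/2$. Assign each tree to one of
the paths through its root.

\medskip\noindent\textbf{Step 3: reduction to one-sided penalties.}
Walk along each path. At the root of each tree assigned to this path, make
a depth-first tour of the tree and list its vertices in order of first
visit. This partitions $V$ into $k\le\min\{n,5s+1\}$ nonempty lists.

Altogether, the walks cross each path edge at most twice, always forwards.
They cross each forest edge once in each direction. For real $x$ we have
$(-x)_+\le\abs x-z_ex$ on path edges, and $\abs x\le2(\abs x-z_ex)$ on forest
edges. Hence, summing over all pairs $u,v$ such that $v$ directly follows
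$u$ in a list,
\[
\sum(h_u-h_v)_+\le2\sum_{e\notin S}\bigl(\abs{(Dh)_e}-z_e(Dh)_e\bigr).
\]
Let $N_1,\ldots,N_k$ be the lengths of the lists. The Cauchy--Schwarz
inequality, Lemma \ref{oneside} and concavity give
\[
\ex W^2\le C\sum_{j=1}^k\Bigl(\log(eN_j)+\frac{N_j}{\lambda^2}\Bigr)
\le C\Bigl(k\log\frac{en}k+\frac n{\lambda^2}\Bigr)
\le C\Bigl(L_s+\frac n{\lambda^2}\Bigr).
\]

\medskip\noindent\textbf{Step 4: trees.}
Let $\cG$ be a tree, $\beta=\lambda D'z$ and $\nu=\cV(0)+\norm\beta^2$. If
$\lambda\le1$, then $\cV(0)=n$, and the bound $W\le\norm\epsilon$ suffices.

Let $\lambda>1$, and apply Lemma \ref{decomp} with the zero vector in place
of $z$. There are at most $C\cV(0)$ hubs, and the blocks have total size at
most $C\lambda^2\cV(0)$. Remove from the hubs every branch $B$ that contains
a vertex $x$ with $\abs{z_x}>1/2$. Such a branch has
$\norm\beta_B^2\ge1/4$ by \eqref{flux}, so at most $4\norm\beta^2$ branches
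are removed, each of size less than $\lambda^2$. The remaining sets $H$ are
hubs for $z$.

Let $V'$ be the subtree obtained from $V$ by deleting all branches of these
hubs. It contains all edges of $S$, and $\abs{V'}\le C\lambda^2\nu$. When
the flow is restricted to $V'$, the net inflow of each deleted branch is
added to that of its center. So \eqref{supply} still holds on $V'$. Let $W'$
be defined like $W$, but on $V'$. Steps 2 and 3 give
$\ex(W')^2\le C(L_s+\nu)$.

The sets $V'$ and $H$ share no edge, and their only common vertex is the
center $v(H)$. Therefore
\[
W\le W'+\Bigl(\sum_HW_H(a)^2\Bigr)^{1/2}
+\Bigl(\sum_H\epsilon_{v(H)}^2\Bigr)^{1/2}.
\]
By Lemma \ref{hub} and the bound on the number of hubs, both sums have
expectation at most $C\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noiseless}]
Lemma \ref{basic} with $\epsilon=0$ gives
$\norm{f^*-f^0}^2\le\cA(f,z)+\lambda^2\norm{D'z}^2$ for all $f$ and $z$.
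Since $\cV(z)\ge\cV(0)$, the lower bound follows from Theorem \ref{main}.

For the upper bound, apply the tree case of Theorem \ref{graph} with
$f=f^*$, taking for $S$ and $q$ the support and the signs of $Df^*$. The
conditions \eqref{kkt} for $f^*$ show that $\lambda\Gamma\le\norm{f^*-f^0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Boucheron et~al.(2013)]{BLM13}
Boucheron, S., Lugosi, G. and Massart, P. (2013).
\emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Chatterjee(2024)]{C24}
Chatterjee, S. (2024). Minmax trend filtering: generalizations of total
variation denoising via a local minmax/maxmin formula. arXiv:2410.03041.

\bibitem[Chatterjee and Ghoshal(2026)]{CG26}
Chatterjee, S. and Ghoshal, D. (2026). Pointwise minmax representations for
total variation denoising on graphs. arXiv:2611.25287.

\bibitem[Dalalyan et~al.(2017)]{DHL17}
Dalalyan, A. S., Hebiri, M. and Lederer, J. (2017). On the prediction
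performance of the Lasso. \emph{Bernoulli} \textbf{23}.

\bibitem[Fan and Guan(2018)]{FG18}
Fan, Z. and Guan, L. (2018). Approximate $\ell_0$-penalized estimation of
piecewise-constant signals on graphs. \emph{Ann. Statist.} \textbf{46}.
arXiv:1703.01421.

\bibitem[Genzel et~al.(2020)]{GMS20}
Genzel, M., M\"arz, M. and Seidel, R. (2020). Compressed sensing with 1D
total variation: breaking sample complexity barriers via non-uniform
recovery. arXiv:2001.09952.

\bibitem[Guntuboyina et~al.(2020)]{GLCS20}
Guntuboyina, A., Lieu, D., Chatterjee, S. and Sen, B. (2020). Adaptive risk
bounds in univariate total variation denoising and trend filtering.
\emph{Ann. Statist.} \textbf{48}. arXiv:1702.05113.

\bibitem[H\"utter and Rigollet(2016)]{HR16}
H\"utter, J.-C. and Rigollet, P. (2016). Optimal rates for total variation
denoising. \emph{Conference on Learning Theory}, PMLR \textbf{49},
1115--1146.

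\bibitem[Lin et~al.(2017)]{LSRT17}
Lin, K., Sharpnack, J., Rinaldo, A. and Tibshirani, R. J. (2017). A sharp
error analysis for the fused lasso, with application to approximate
changepoint screening. \emph{Advances in Neural Information Processing
Systems} \textbf{30}.

\bibitem[Minami(2020)]{M20}
Minami, K. (2020). Estimating piecewise monotone signals.
\emph{Electron. J. Stat.} \textbf{14}. arXiv:1905.01840.

\bibitem[Ortelli and van de Geer(2018)]{OG18}
Ortelli, F. and van de Geer, S. (2018). On the total variation regularized
estimator over a class of tree graphs. arXiv:1806.01009.

\bibitem[Ortelli and van de Geer(2019)]{OG19}
Ortelli, F. and van de Geer, S. (2019). Oracle inequalities for square root
analysis estimators with application to total variation penalties.
arXiv:1902.11192.

\bibitem[Ortelli and van de Geer(2021)]{OG21}
Ortelli, F. and van de Geer, S. (2021). Prediction bounds for higher order
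total variation regularized least squares. \emph{Ann. Statist.}
\textbf{49}. arXiv:1904.10871.

\bibitem[Oymak and Hassibi(2016)]{OH16}
Oymak, S. and Hassibi, B. (2016). Sharp MSE bounds for proximal denoising.
\emph{Found. Comput. Math.} \textbf{16}.

\bibitem[Padilla et~al.(2018)]{PSST18}
Padilla, O. H. M., Sharpnack, J., Scott, J. G. and Tibshirani, R. J.
(2018). The DFS fused lasso: linear-time denoising over general graphs.
\emph{J. Mach. Learn. Res.} \textbf{18}. arXiv:1608.03384.

\bibitem[Schrijver(2003)]{S03}
Schrijver, A. (2003). \emph{Combinatorial Optimization: Polyhedra and
Efficiency}. Springer.

\bibitem[van de Geer(2018)]{vdG18}
van de Geer, S. (2018). On tight bounds for the Lasso.
\emph{J. Mach. Learn. Res.} \textbf{19}.

\bibitem[van de Geer(2020)]{vdG20}
van de Geer, S. (2020). Logistic regression with total variation
regularization. \emph{Trans. A. Razmadze Math. Inst.} \textbf{174}.

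\bibitem[Zhang and Chatterjee(2022)]{ZC22}
Zhang, T. and Chatterjee, S. (2022). Element-wise estimation error of
generalized Fused Lasso. arXiv:2203.04369.

\end{thebibliography}

\end{document}
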